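\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{de}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rk}{Remark}

\newcommand{\h}{\mathcal{H}}
\renewcommand{\v}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\rn}{{\mathbb R}}
\newcommand{\sn}{{\mathbb S}}
\newcommand{\qn}{{\mathbb H}}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\g}{grad}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\ricci}{Ricci}
\DeclareMathOperator{\scal}{Scal}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{abstract}
Loubeau and Ou characterized biharmonic morphisms by four conditions, and left the meaning of the last one open. We show that non-constant biharmonic morphisms have no critical points and turn this condition into a curvature identity. We then determine all biharmonic morphisms from an open subset of $\rn^m$ to a manifold of dimension $n\geqslant4$ and non-positive scalar curvature. The image is flat and, besides orthogonal projections and the inversion of $\rn^4$, there are exactly two models, built on the radial projection of $\rn^5$ and the Hopf map of $\rn^8$. The statement fails for $n=3$. We also classify biharmonic morphisms between manifolds of equal dimensions, and on complete manifolds of non-negative Ricci curvature when the target has dimension at least two and non-positive scalar curvature.
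\end{abstract}

\title[A Liouville theorem for biharmonic morphisms]{Curvature and a Liouville theorem for biharmonic morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The maps which preserve Laplace's equation are, by a theorem of Fuglede and Ishihara (\cite{Fug,Ish}), the horizontally weakly conformal harmonic maps. They are abundant, even between Euclidean spaces, and may have critical points.

The maps which preserve the bi-Laplace equation, or biharmonic morphisms, were introduced in~\cite{Ou1} (see also~\cite{L-O1}). Loubeau and Ou (\cite[Theorem~1]{L-O2}) proved that they are the horizontally weakly conformal maps which are biharmonic, $4$-harmonic and solve one more equation, for which they had no geometric interpretation. They also found the first non-harmonic example, the inversion of $\rn^4$.

As far as we know, this has remained the state of the subject. The available classifications deal with compact domains (\cite{L-O1,L-O2}) or with special maps, such as polynomial ones (\cite{Ou2}, see the survey~\cite{M-O}). Later work has turned to larger classes, namely biharmonic conformal maps (\cite{B-O}) and maps which pull back harmonic functions to biharmonic ones (\cite{G-O}).

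We first sharpen the characterization. A non-constant biharmonic morphism is always a submersion, and the fourth equation prescribes the second derivative of the dilation along horizontal lifts of geodesics. For targets of dimension at least three, it is equivalent to a relation between sectional curvatures (Theorem~\ref{thm1}). If the dilation is constant on the fibres, biharmonicity becomes redundant and the equations can be integrated (Theorem~\ref{thm2}).

Comparison with the Bochner formula then gives a pointwise identity in which the dimension of the target appears through a factor $n-4$ (Theorem~\ref{thm3}). This leads to our main result (Theorem~\ref{thm5}), a counterpart of Liouville's theorem on conformal maps. It is purely local, allows fibres of any dimension, and says in particular that for $n\geqslant 4$ the only non-affine biharmonic morphisms $\rn^m\supset U\to\rn^n$ are, up to similarities and orthogonal projections, the quaternion-valued maps
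$$ q^{-1}, \qquad \frac{q}{\sqrt{|q|^2+t^2}-t}, \qquad q_1q_2^{-1},$$
defined on $\rn^4$, $\rn^5$ and $\rn^8$ away from their poles. The last two appear to be new as biharmonic morphisms. We do not settle the local classification for $\rn^n$ with $n\leqslant3$, nor for targets of positive scalar curvature.

\section{Horizontal conformality and the bi-Laplacian}

Manifolds are connected, maps are smooth and $\Delta=\tr\nabla d$ on functions. The dimensions of $(M,g)$ and $(N,h)$ are $m$ and $n$.

\begin{de}
A map $\phi:M\to N$ is a {\em biharmonic morphism} if $\Delta^2(f\circ\phi)=0$ whenever $f$ is a local function on $N$ with $\Delta^2f=0$. It is {\em horizontally weakly conformal}, of {\em dilation} $\lambda\geqslant0$, if $|\eta\circ d\phi|=\lambda|\eta|$ for every covector $\eta$ of $N$.
\end{de}

Write $\tau=\tr\nabla d\phi$ for the tension field. A horizontally weakly conformal map is {\em $4$-harmonic} when $\lambda^2\tau+d\phi(\g\lambda^2)=0$, and {\em biharmonic} when its bitension field $\tau^2(\phi)=\tr(\nabla^\phi)^2\tau+\lambda^2\ricci^N(\tau)$ vanishes.

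Suppose that $\lambda>0$. Let $\v=\ker d\phi$ and $\h=\v^\perp$, with orthonormal frames $\{v_a\}$ and $\{e_i\}$. The letters $V,W$ denote vertical vectors and $X,Y$ horizontal ones. We put
$$\ell=\ln\lambda,\qquad \xi=\g^\h\ell,\qquad \nu=\g^\v\ell,$$
$$B(V,W)=(\nabla_VW)^\h,\qquad I(X,Y)=\tfrac12[X,Y]^\v ,$$
and $|I|^2=\sum_{i,j}|I(e_i,e_j)|^2$. The following formulas are standard (\cite[Sections~2.5 and~4.5]{B-W}). The endomorphism $c_VX=-(\nabla_XV)^\h$ of $\h$ is
\begin{equation}\label{c}
c_V=\langle\nu,V\rangle\,\mathrm{Id}+J_V,\qquad \langle J_VX,Y\rangle=\langle I(X,Y),V\rangle ,
\end{equation}
and
\begin{equation}\label{sff}
\begin{gathered}
\nabla d\phi(X,Y)=d\phi\big(X(\ell)Y+Y(\ell)X-\langle X,Y\rangle\xi\big),\\
\nabla d\phi(X,V)=d\phi(c_VX),\qquad \nabla d\phi(V,W)=-d\phi(B(V,W)).
\end{gathered}
\end{equation}
Hence $\tau=d\phi((2-n)\xi-\tr B)$, and $4$-harmonicity is equivalent to either of
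\begin{equation}\label{four}
\tau=-2\,d\phi(\xi),\qquad \tr B=(4-n)\xi .
\end{equation}
Moreover $\phi$ is a Riemannian submersion for the metric $\lambda^2g$, so the horizontal lifts of geodesics of $N$ are the geodesics of $\lambda^2g$ with horizontal initial velocity (\cite{ON}).

The next two lemmas are essentially known (cf.~\cite{Ou1,L-O2,G-O}). We prove them in the form we need.

\begin{lem}\label{jets}
Every $4$-jet at $y_0\in N$ with $\Delta^2f(y_0)=0$ is the jet of a local biharmonic function.
\end{lem}

\begin{proof}
In normal coordinates, the metrics $h_{ij}(\epsilon y)$ converge smoothly to the Euclidean metric on the closed unit ball. Let $\Delta_\epsilon$ be their Laplacians. Given a polynomial $P$ of degree at most four with $\Delta_0^2P=0$, solve $\Delta_\epsilon^2f_\epsilon=0$ with $f_\epsilon=P$ and $\Delta_\epsilon f_\epsilon=\Delta_0P$ on the boundary. Elliptic estimates give $f_\epsilon\to P$ in $C^4$. These polynomials form a hyperplane of the space of $4$-jets, so the jets of local biharmonic functions form a subspace of codimension at most one. It lies in the hyperplane $\Delta^2f(y_0)=0$, hence equals it.
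\end{proof}

\begin{lem}\label{formula}
If $\phi$ is horizontally weakly conformal then, for any function $f$ on $N$,
\begin{equation}\label{bilap}
\begin{split}
\Delta^2(f\circ\phi)={}&\lambda^4\Delta^2f+2\,d(\Delta f)\big(\lambda^2\tau+d\phi(\g\lambda^2)\big)\\
&+\langle\nabla df,\A\rangle+df(\tau^2(\phi)),
\end{split}
\end{equation}
where, summing over an orthonormal frame $\{E_k\}$ of $M$,
$$\A=(\Delta\lambda^2)h+\tau\otimes\tau+\sum_k\big(d\phi(E_k)\otimes\nabla_{E_k}\tau+\nabla_{E_k}\tau\otimes d\phi(E_k)\big).$$
\end{lem}

\begin{proof}
We have $\Delta(f\circ\phi)=\lambda^2\Delta f+df(\tau)$. Apply $\Delta$ again. The first term gives
$$(\Delta\lambda^2)\Delta f+2\,d(\Delta f)(d\phi(\g\lambda^2))+\lambda^4\Delta^2f+\lambda^2d(\Delta f)(\tau).$$
The second gives
$$\lambda^2(\tr\nabla^2df)(\tau)+\nabla df(\tau,\tau)+2\sum_k\nabla df(d\phi(E_k),\nabla_{E_k}\tau)+df(\tr(\nabla^\phi)^2\tau),$$
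and $\tr\nabla^2df=d(\Delta f)+df\circ\ricci^N$.
\end{proof}

The fourth condition of \cite[Theorem~1]{L-O2} is the expansion of $|\A|^2=0$.

\section{The geometry of the fourth condition}

\begin{thm}\label{thm1}
A non-constant map $\phi:(M^m,g)\to(N^n,h)$ is a biharmonic morphism if and only if it is a biharmonic, $4$-harmonic, horizontally conformal {\em submersion} such that
\begin{equation}\label{geod}
4\lambda^3(\lambda\circ\gamma)''=\Delta\lambda^2
\end{equation}
along every horizontal lift $\gamma$ of a unit speed geodesic of $N$.

For a horizontally conformal submersion, \eqref{geod} is equivalent to
\begin{equation}\label{hess}
\nabla d\ell-d\ell\otimes d\ell=\tfrac12(\Delta\ell)\,g\quad\text{on }\h .
\end{equation}
It implies that the sectional curvatures satisfy
\begin{equation}\label{sect}
\frac{\Delta\lambda}{\lambda}=K^M(X\wedge Y)-\lambda^2K^N(d\phi X\wedge d\phi Y)+3|I(X,Y)|^2
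\end{equation}
for all orthonormal $X,Y\in\h$, and it is equivalent to \eqref{sect} when $n\geqslant3$.
\end{thm}

\begin{proof}
Let $\phi$ be a biharmonic morphism and $x\in M$. By Lemma~\ref{jets}, the linear form $f\mapsto\Delta^2(f\circ\phi)(x)$ on $4$-jets is a multiple of $f\mapsto\Delta^2f(\phi(x))$. Testing on fourth powers of functions which vanish at $\phi(x)$ shows that $\phi$ is horizontally weakly conformal and that the multiple is $\lambda^4$. So the last three terms of \eqref{bilap} add up to zero for every $f$. Taking $f$ vanishing to order three, two and one in turn, we find that $\phi$ is $4$-harmonic, $\A=0$ and $\tau^2(\phi)=0$. Conversely, these conditions suffice by \eqref{bilap}. So far, this is the theorem of Loubeau and Ou.

Suppose now that $d\phi_p=0$. Take normal coordinates $x$ at $p$ and $y$ at $\phi(p)$, and a biharmonic function $f=|y|^2+O(|y|^3)$. Near $p$, the function $w=f\circ\phi$ is biharmonic, non-negative and $O(|x|^4)$. If it vanishes to finite order $d\geqslant4$, its leading Taylor polynomial is non-negative and biharmonic on $\rn^m$. Its average over $O(m)$ is then a biharmonic positive multiple of $|x|^d$. This is impossible, since
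$$\Delta^2|x|^d=d(d-2)(d+m-2)(d+m-4)|x|^{d-4}.$$
So $w$ vanishes to infinite order. Harmonic functions have the strong unique continuation property (\cite{Ar}). Applied first to $\Delta w$ and then to $w$, it gives $w=0$ near $p$, so $\phi$ is constant near $p$. The critical set is therefore open and closed, hence empty.

Next, let $\phi$ be a $4$-harmonic horizontally conformal submersion, $\gamma$ as in the statement and $\bar Y=d\phi(\gamma')$. By \eqref{four}, $h(\tau,\bar Y)=-(\lambda^2)'$. As $\bar Y$ is parallel, $h(\nabla_{\gamma'}\tau,\bar Y)=-(\lambda^2)''$. Also $\sum_kh(d\phi(E_k),\bar Y)E_k=\lambda^2\gamma'$. Hence
$$\A(\bar Y,\bar Y)=\Delta\lambda^2+\big((\lambda^2)'\big)^2-2\lambda^2(\lambda^2)''=\Delta\lambda^2-4\lambda^3\lambda'' ,$$
and $\A=0$ is equivalent to \eqref{geod}.

Finally, put $T=\nabla d\ell-d\ell\otimes d\ell$. A geodesic of $\lambda^2g$ satisfies $\nabla_{\gamma'}\gamma'=-2\ell'\gamma'+|\gamma'|^2\g\ell$. With the $g$-unit vector $X=\lambda\gamma'$, this gives $\lambda\lambda''=T(X,X)+|d\ell|^2$. Since $\Delta\lambda^2/(4\lambda^2)=\frac12\Delta\ell+|d\ell|^2$, Equations \eqref{geod} and \eqref{hess} are equivalent. O'Neill's formula for $\lambda^2g$, together with the conformal change of sectional curvature, reads
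$$\lambda^2K^N=K^M-T(X,X)-T(Y,Y)-|d\ell|^2+3|I(X,Y)|^2 .$$
So \eqref{sect} means that $T(X,X)+T(Y,Y)=\Delta\ell$ for every orthonormal horizontal pair. This follows from \eqref{hess}, and implies it if $n\geqslant3$.
\end{proof}

One of the conditions can be dropped when the dilation descends to the target.

\begin{thm}\label{thm2}
Let $\phi:M\to N^n$ be a surjective horizontally conformal submersion whose dilation is the pull-back of a function $\lambda$ on $N$. Then $\phi$ is a biharmonic morphism if and only if $\tr B=(4-n)\xi$ and
\begin{enumerate}
\item[i)] either $\lambda$ is constant,
\item[ii)] or $n\neq2$ and, near each point of $N$,
$$\lambda=Cr^{2-n},\qquad \lambda^{-2}h=dr^2+r^{2n-6}g_\Sigma ,$$
for a constant $C>0$, a coordinate $r>0$ and a Riemannian manifold $(\Sigma^{n-1},g_\Sigma)$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume that $\phi$ is $4$-harmonic. Then $\Delta(f\circ\phi)=(\lambda^4Lf)\circ\phi$, where $Lf=\di(\lambda^{-2}\g f)$ on $N$. If \eqref{geod} holds, \eqref{bilap} shows that $L\lambda^4L-\Delta^2$ is the derivation $f\mapsto\lambda^{-4}df(\tau^2(\phi))$. This operator is formally self-adjoint, so it vanishes. Biharmonicity is thus a consequence of \eqref{geod}.

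Equation \eqref{geod} says that $\nabla d\lambda=\rho h$ with $4\lambda^3\rho=\lambda^4L(\lambda^2)$, that is
$$\nabla d\lambda=\rho h,\qquad (n-2)\lambda\rho=|d\lambda|^2 .$$
If $n=2$, $\lambda$ is constant. Otherwise these equations imply that $|d\lambda|^2\lambda^{-2/(n-2)}$ is a constant $b^2$. When $b>0$, the first equation is equivalent to $h$ being locally of the form $dt^2+\lambda'(t)^2g_\Sigma$ with $\lambda=\lambda(t)$ (\cite{Br}), and the second then follows from $|\lambda'|=b\lambda^{1/(n-2)}$. Define $C$ and $r$ by $bC^{1/(n-2)}=|n-2|$ and $\lambda=Cr^{2-n}$. Then $|dt|=\lambda|dr|$ and $|\lambda'|=|n-2|/r$, which is ii) after rescaling $g_\Sigma$. These steps are reversible.
\end{proof}

\begin{cor}
A non-constant map between manifolds of the same dimension is a biharmonic morphism if and only if it is a local homothety or, locally and up to isometries, the inversion $(r,\theta)\mapsto(C/r,\theta)$ of a four-dimensional cone $dr^2+r^2g_\Sigma$.
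\end{cor}

\begin{proof}
By Theorem~\ref{thm1}, a non-constant biharmonic morphism is here a local diffeomorphism, and \eqref{four} reads $(4-n)\xi=0$. Apply Theorem~\ref{thm2}.
\end{proof}

\begin{ex}\label{ex1}
For $n\neq2$, give $(0,\infty)\times\Sigma^{n-1}\times\rn$ the metric
$$dr^2+r^{2n-6}g_\Sigma+r^{2(n-2)(4-n)}dz^2 .$$
By Theorem~\ref{thm2}, its projection onto $r^{4-2n}dr^2+r^{-2}g_\Sigma$ is a non-harmonic biharmonic morphism. For $n=3$ and $\Sigma=\rn^2$, this is the map
$$\rn^4\setminus\rn^2\to H^3,\qquad x\mapsto\Big(x_1,x_2,\sqrt{x_3^2+x_4^2}\Big)$$
onto the upper half-space model of hyperbolic space.
\end{ex}

\begin{ex}
In general, biharmonicity cannot be dropped from Theorem~\ref{thm1}. On $\{(x,y,z)\in\rn^n\times\rn^2:\lambda:=x_1+y>1\}$, put $G=(\lambda-1)/\lambda^2$ and
$$g=\lambda^{-2}|dx|^2+\lambda^{-4}G^{-1}dy^2+\lambda^{2n-4}G\,dz^2 .$$
The volume density is $\lambda^{-4}$, so the projection $x$ is $4$-harmonic, with dilation $\lambda$ and $\Delta x_1=-2\lambda$. Since $\Delta F(\lambda)=\lambda^4(F'/\lambda)'$, both sides of \eqref{geod} vanish. However $\Delta^2x_1=2\lambda^2\neq0$.
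\end{ex}

\section{Biharmonic morphisms and curvature}

For a horizontally conformal submersion, set
$$s=\sum_{i,a}K^M(e_i\wedge v_a),\qquad \delta=\sum_{i\neq j}K^M(e_i\wedge e_j)-\lambda^2\scal^N\circ\,\phi .$$

\begin{thm}\label{thm3}
A non-constant biharmonic morphism satisfies
\begin{equation}\label{boch}
n\frac{\Delta\lambda^2}{\lambda^2}=(3n-4)|\xi|^2+2n|\nu|^2+2|I|^2+|B|^2+s+\delta
\end{equation}
and, if $n\geqslant2$,
\begin{equation}\label{main}
|B|^2+(n-4)\Big(|\xi|^2+\frac{2}{n-1}|I|^2\Big)+s+\frac{n-3}{n-1}\,\delta=0 .
\end{equation}
\end{thm}

\begin{proof}
Since $|d\phi|^2=n\lambda^2$, the Bochner formula of Eells and Sampson (\cite{E-S}) is
$$\tfrac n2\Delta\lambda^2=|\nabla d\phi|^2+\langle d\phi,\nabla\tau\rangle+\lambda^2(s+\delta).$$
The trace of $\A=0$ is $n\Delta\lambda^2+|\tau|^2+2\langle d\phi,\nabla\tau\rangle=0$. Eliminating $\langle d\phi,\nabla\tau\rangle$, we get
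$$n\Delta\lambda^2=|\nabla d\phi|^2-\tfrac12|\tau|^2+\lambda^2(s+\delta).$$
By \eqref{c}, \eqref{sff} and \eqref{four}, $|\tau|^2=4\lambda^2|\xi|^2$ and
$$\lambda^{-2}|\nabla d\phi|^2=(3n-2)|\xi|^2+2n|\nu|^2+2|I|^2+|B|^2 ,$$
which proves \eqref{boch}. Summing \eqref{sect} over $i\neq j$ gives $n(n-1)\Delta\lambda/\lambda=\delta+3|I|^2$. Hence
$$n\frac{\Delta\lambda^2}{\lambda^2}=2n\Big(\frac{\Delta\lambda}{\lambda}+|d\ell|^2\Big)=\frac{2(\delta+3|I|^2)}{n-1}+2n|\xi|^2+2n|\nu|^2 .$$
Subtracting this from \eqref{boch} yields \eqref{main}.
\end{proof}

\begin{cor}\label{cor2}
Let $\phi:M\to N^n$ be a non-constant biharmonic morphism, with $K^M\geqslant0$, $\scal^N\leqslant0$ and $n\geqslant4$. Then the fibres are totally geodesic and $\scal^N\circ\,\phi=0$. If $n\geqslant5$, the map is totally geodesic. No such map exists if $K^M>0$.
\end{cor}

\begin{proof}
Every term of \eqref{main} is non-negative, hence zero. If $n\geqslant5$ then $\xi=0$, so $\Delta\lambda^2=0$ by \eqref{geod}, and $\nu=0$ by \eqref{boch}. Now use \eqref{sff}.
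\end{proof}

On complete manifolds a Ricci bound is enough, and no growth assumption is needed. The following contains Ou's classification (\cite{Ou2}) of polynomial biharmonic morphisms $\rn^m\to\rn^n$, $m>n\geqslant2$.

\begin{thm}
If $M$ is complete with $\ricci^M\geqslant0$, and $n\geqslant2$ with $\scal^N\leqslant0$, then every biharmonic morphism $M\to N^n$ is totally geodesic.
\end{thm}

\begin{proof}
We may assume that $\phi$ is not constant. Note that $s+\delta\geqslant0$, because $s+\delta=\sum_i\ricci^M(e_i,e_i)-\lambda^2\scal^N$. Parametrize a maximal horizontal geodesic of $\lambda^2g$ by $g$-arc length $t$. A part of finite $g$-length stays in a compact set, so $t$ ranges over $\rn$. The function $k=d\ell/dt$ is the derivative $\lambda'$ of Theorem~\ref{thm1}, and \eqref{geod} and \eqref{boch} give
$$\frac{dk}{dt}=\lambda\lambda''=\frac{\Delta\lambda^2}{4\lambda^2}\geqslant\frac{3n-4}{4n}|\xi|^2\geqslant\frac{k^2}{4}.$$
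The only solution of this inequality on the whole line is $k=0$. Hence $\xi=0$ and $\Delta\lambda^2=0$, and all the terms of \eqref{boch} vanish.
\end{proof}

For an arbitrary target, a variant of the focusing equation for null geodesics gives the next result. By Example~\ref{ex1}, it fails without an assumption on $M$.

\begin{prop}
If $M$ has constant sectional curvature and $n\geqslant5$, every biharmonic morphism $M\to N^n$ is a harmonic morphism.
\end{prop}

\begin{proof}
Assume that $\phi$ is not constant, and extend the metrics complex bilinearly. Fix $x\in M$ and a complex null vector $\zeta\neq0$ at $\phi(x)$. We compute modulo functions vanishing to infinite order at $x$ or $\phi(x)$, so that non-characteristic Cauchy problems can be solved by Taylor series and Borel's lemma.

Choose a complex function $f$ with null gradient, equal to $\zeta$ at $\phi(x)$. Then $Z=\g(f\circ\phi)$ is horizontal and null, and $\nabla_ZZ=0$. By \eqref{hess}, $\kappa=-Z(\ell)$ satisfies $Z\kappa=-\kappa^2$.

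The field $\lambda^{-2}Z$ is basic, so there is a complex vertical frame $\{W_a\}$ commuting with it, and $[Z,W_a]$ is a multiple of $Z$. Thus $\nabla_ZW_a$ is orthogonal to $Z$. Constant curvature gives $R(Z,W_a)Z=0$, so $\nabla_Z\nabla_ZW_a$ is a multiple of $Z$. It follows that $Z^3\langle W_a,W_b\rangle=0$, and $\Theta=\det\langle W_a,W_b\rangle$ is annihilated by some power $Z^j$.

On the other hand, $Z\Theta=-2\langle\tr B,Z\rangle\Theta=p\kappa\Theta$ with $p=8-2n<0$, by \eqref{four}. Therefore
$$0=Z^j\Theta=p(p-1)\cdots(p-j+1)\kappa^j\Theta ,$$
and $\kappa(x)=0$. Null vectors span the complexified tangent space, so $\xi=0$ and $\tau=0$.
\end{proof}

\section{Biharmonic morphisms on Euclidean domains}

We identify $\rn^4$ with the quaternions $\qn$, and write $r$ for the norm of $\rn^5=\qn\times\rn$ or $\rn^8=\qn\times\qn$.

\begin{thm}\label{thm5}
Let $U\subset\rn^m$ be a connected open set and $n\geqslant4$. If $\scal^N\leqslant0$ and $\phi:U\to N^n$ is a non-constant biharmonic morphism, then $N$ is flat on $\phi(U)$.

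A non-constant map $\phi:U\to\rn^n$ is a biharmonic morphism if and only if, up to similarities of $\rn^m$ and $\rn^n$, it is an orthogonal projection onto $\rn^k$ followed by one of the following maps:
\begin{enumerate}
\item[a)] the identity, with $k=n$;
\item[b)] $q\mapsto q^{-1}$, with $k=n=4$;
\item[c)] $(q,t)\mapsto q/(r-t)$, with $k=5$ and $n=4$;
\item[d)] $(q_1,q_2)\mapsto q_1q_2^{-1}$, with $k=8$ and $n=4$.
\end{enumerate}
\end{thm}

\begin{proof}
{\em The models.} Similarities and orthogonal projections are biharmonic morphisms, and so is b) by \cite[Theorem~2]{L-O2}. The maps c) and d) are $\varsigma\circ\pi_k$, where $\varsigma(q,t)=q/(1-t)$ is the stereographic projection of the unit sphere $\sn^4$ and
$$\pi_5(q,t)=\frac{(q,t)}{r},\qquad \pi_8(q_1,q_2)=\frac{(2q_1\bar q_2,\,|q_1|^2-|q_2|^2)}{r^2}.$$
The Hopf map is a Riemannian submersion with totally geodesic fibres from $\sn^7$ onto the $4$-sphere of radius $\frac12$. So, for both $k=5$ and $k=8$, a function $w$ on $\sn^4$ satisfies
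$$\Delta(w\circ\pi_k)=(k-4)r^{-2}(\Delta w)\circ\pi_k .$$
Since $\Delta r^{-2}=-2(k-4)r^{-4}$ and $\g r$ is vertical,
$$\Delta^2(w\circ\pi_k)=(k-4)^2r^{-4}(\Delta^2w-2\Delta w)\circ\pi_k .$$
Now $\Delta^2-2\Delta$ is the Paneitz operator of $\sn^4$. Its conformal covariance (\cite{Pa}) states that $(\Delta^2-2\Delta)(f\circ\varsigma)=(1-t)^{-4}(\Delta^2f)\circ\varsigma$. Hence c) and d) are biharmonic morphisms.

Conversely, let $\phi:U\to N$ be as in the first statement. If $n\geqslant5$, it is totally geodesic by Corollary~\ref{cor2}. It is then an orthogonal projection followed by a local homothety, and both statements follow. So let $n=4$. The same corollary gives $B=0$ and $\scal^N\circ\,\phi=0$.

{\em Step 1: the derivative of $c$.} This step only uses horizontal conformality and $B=0$. Let $D$ be the connection obtained by projecting $\nabla$ onto $\h$ and $\v$. The horizontal parts of $R(W,X)V=0$ and $R(X,Y)V=0$ are the usual equations for the splitting tensor of a totally geodesic foliation:
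\begin{equation}\label{ric}
(D_Wc)_V=c_Vc_W,\qquad (D_Xc)_VY=(D_Yc)_VX .
\end{equation}
As $D$ is metric, \eqref{c} shows that $(D_Wc)_V$ lies in $\rn\,\mathrm{Id}\oplus\mathfrak{so}(\h)$. Taking $W=V$, we see that $J_V^2$ is scalar.

Split $J_V=J_V^++J_V^-$ into its self-dual and anti-self-dual parts. The trace-free part of $J_V^2$ is $2J_V^+J_V^-$, so one of the two factors is zero. A vector space contained in the union of two subspaces lies in one of them. Hence, at each point, all the $c_V$ belong to one of the algebras $\rn\,\mathrm{Id}\oplus\mathfrak{so}^\pm(\h)$. We can therefore identify $\h$ isometrically with $\qn$ so that each $c_V$ is the left multiplication by a quaternion.

The two algebras are $D$-parallel, and the sign can be chosen locally constant on a dense open set, the union of $\{J\neq0\}$ and the interior of $\{J=0\}$. On this set, $(D_Xc)_V$ is the multiplication by a quaternion $\beta(X)$, and $\beta(X)Y=\beta(Y)X$ by \eqref{ric}. Taking $Y=1$ gives $\beta(X)=\beta(1)X$, so $\beta(1)(XY-YX)=0$ for all $X,Y$, and $\beta=0$. By continuity,
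\begin{equation}\label{par}
D_Xc=0\quad\text{on }U .
\end{equation}

{\em Step 2: the image is flat.} Write $c_a=c_{v_a}$ and, with the quaternionic norm,
$$\sigma^2=\sum_a|c_a|^2=|\nu|^2+\tfrac14|I|^2 .$$
Equations \eqref{ric} and \eqref{par} give $\g\sigma^2=2\sigma^2\nu$. So $\sigma$ vanishes everywhere or nowhere. In the first case, $\lambda$ is locally of the form $f\circ\phi$, and we put $\epsilon=0$. In the second, $\nu=\g\ln\sigma$, so that locally $\lambda=\sigma\cdot(f\circ\phi)$ with $\sigma$ constant along horizontal curves, and we put $\epsilon=1$. In both cases the vertical field $\nu$ is a gradient, hence orthogonal to the brackets of horizontal fields:
\begin{equation}\label{Jnu}
J_\nu=\sum_a(\re c_a)\im c_a=0 .
\end{equation}

For a unit vector $X$ we have $\sum_j|I(X,e_j)|^2=\sum_a|J_{v_a}X|^2=\frac14|I|^2$, independently of $X$. Summing \eqref{sect} over an orthonormal basis of $X^\perp\cap\h$ shows that $\ricci^N$ is a multiple of $h$. As the scalar curvature vanishes, $\ricci^N=0$ on $\phi(U)$ and $\Delta\lambda/\lambda=\frac14|I|^2$. Equation \eqref{geod} now reads $2\lambda\lambda''=\sigma^2+|\xi|^2$, that is
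$$\nabla df=\rho h,\qquad \rho=\frac{\epsilon+|df|^2}{2f}.$$
Differentiating the second formula and using the first gives $d\rho=0$. Hence $R^N(\cdot,\cdot)\g f=0$.

If $\rho=0$, then $\sigma=0$ and $\lambda$ is constant, and $N$ is flat by \eqref{sect}. If $\rho\neq0$, then $\g f\neq0$ on a dense set. There, $R^N$ is a curvature tensor on the three-dimensional space $(\g f)^\perp$ with zero Ricci contraction, so it vanishes. This proves the first statement.

{\em Step 3: the value of $c$ at a point.} By flatness and \eqref{sect}, $\alpha=|I(X,Y)|^2$ does not depend on the orthonormal pair $X,Y$. Taking $Y=\omega X$, with $\omega$ a unit imaginary quaternion, gives $\sum_a\langle\im c_a,\omega\rangle^2=\alpha$. With \eqref{Jnu}, this means that the linear map $c:\v\to\qn=\rn\oplus\im\qn$ satisfies
$$cc^*=\mathrm{diag}(|\nu|^2,\alpha,\alpha,\alpha).$$
If $\alpha>0$, there is a vector $W$ for which $c_W=\omega$ is a unit imaginary quaternion. Differentiating \eqref{Jnu} along $W$ by means of \eqref{ric}, we obtain
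$$0=\sum_a\big(\re(c_a\omega)\im c_a+(\re c_a)\im(c_a\omega)\big)=(|\nu|^2-\alpha)\,\omega .$$
So, at any point, exactly one of the following holds:
\begin{enumerate}
\item[(0)] $c=0$;
\item[(1)] $c$ is real-valued and non-zero;
\item[(2)] $c$ is a positive multiple of an orthogonal projection onto $\qn$.
\end{enumerate}
Any two pairs $(\v,c)$ of the same type differ by a similarity of $\rn^m$. The three types are realized by the fibres of the model maps $\pi$ obtained by projecting orthogonally onto $\rn^4$, or onto $\rn^k$ and then applying $\pi_k$, for $k=5,8$. Indeed $I=0$ and $|\nu|=1/r$ for $\pi_5$, while $I\neq0$ for $\pi_8$.

{\em Step 4: integration.} Let $P$ be the orthogonal projection onto $\v$, and extend $c$ by zero to a tensor on $\rn^m$. Since $B=0$, both $\nabla-D$ and $\nabla P$ are universal polynomial expressions in $(P,c)$. By \eqref{ric} and \eqref{par}, so is $\nabla c$. Thus $(P,c)$ solves a fixed ordinary differential equation along every path. By Step~1, the models solve the same equation.

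After a similarity, $(P,c)$ agrees at one point with the pair of a model $\pi$. They then agree on the complement in $U$ of the singular set of $\pi$, which is connected because that set is empty or a linear subspace of codimension at least five. As $|c|$ blows up on the singular set, $U$ does not meet it. So $\phi$ and $\pi$ define the same foliation of $U$.

Now let $N=\rn^4$. Locally $\phi=\psi\circ\pi$, where $\psi$ is a conformal map from an open subset of $\rn^4$ or $\sn^4$ to $\rn^4$. By Liouville's theorem, $\psi$ is a M\"obius transformation. The components of $\phi$ are biharmonic, hence real-analytic. So $\phi=\psi\circ\pi$ on the connected complement in $U$ of the polar set of $\psi\circ\pi$, and by continuity $U$ does not meet the polar set.

In type (0), $\psi$ is a similarity or an inversion followed by a similarity, which gives a) or b). In types (1) and (2), the groups $O(5)$ and $Sp(2)$ preserve the model foliations and act transitively by isometries on $\sn^4$. We may therefore assume that $\psi$ and $\varsigma$ have the same pole. They then differ by a similarity, and we get c) or d).
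\end{proof}

The bound $n\geqslant4$ in the first statement is sharp, since Example~\ref{ex1} maps a domain of $\rn^4$ onto $H^3$. Three-dimensional targets can also carry infinitely many models.

\begin{ex}
For every $k\geqslant1$, the map
$$\phi_k:(\qn\setminus\{0\})^k\to\sn^3,\qquad (q_1,\dots,q_k)\mapsto\frac{q_1\cdots q_k}{|q_1\cdots q_k|}$$
is a biharmonic morphism. In each variable it is the radial projection followed by an isometry, so $\Delta(f\circ\phi_k)=u\,(\Delta f)\circ\phi_k$ with $u=\sum_j|q_j|^{-2}$. The function $u$ is harmonic and its gradient is vertical, whence $\Delta^2(f\circ\phi_k)=u^2(\Delta^2f)\circ\phi_k$. As $u$ is invariant under no line of translations, $\phi_k$ does not factor through a proper orthogonal projection.
\end{ex}

\begin{rk}
i) Composing b), c) or d) with an orthogonal projection gives non-harmonic biharmonic morphisms to $\rn^n$ for $n\leqslant3$, such as $(x,y)\mapsto\langle x,y\rangle/|y|^2$ on $\rn^4\times(\rn^4\setminus\{0\})$. We expect these to be the only non-affine ones, but have no proof. For $n\leqslant3$, the terms of \eqref{main} no longer have the same sign.\\
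ii) For a Euclidean domain and $n\geqslant4$, Equation \eqref{main} shows that $\scal^N\circ\,\phi\geqslant0$ for every non-constant biharmonic morphism. Theorem~\ref{thm5} describes the case of equality. We do not know whether the scalar curvature can be positive.
\end{rk}

\end{document}
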